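# Multifractal products of stationary processes: the phase transition, the multifractal formalism and the critical measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite products of independent rescaled copies of a positive stationary random field. We assume moment bounds, mild local regularity, and a slow decorrelation of *pairs* of values of the field. We determine exactly when the limit measure is non-degenerate and which of its moments are finite. We prove the multifractal formalism almost surely, simultaneously for all exponents. At the critical point we construct the derivative measure and prove the Seneta–Heyde law. No Gaussian, infinitely divisible, Markov or tree structure is used, and long-range dependence is allowed. We also show that a logarithmic rate of decorrelation is necessary in general.

## 1. Introduction

Let $X$ be a real, strictly stationary, measurable and separable random field on $\mathbb R^d$, with $X(0)$ non-constant. The *mother process* is $\Lambda=e^X$, normalized by $\mathbb E\Lambda(0)=1$. Fix a real number $b>1$. Let $\Lambda_i=e^{X_i}$, $i\ge0$, be independent copies of $\Lambda$, and put
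$$Q_n(x)=\prod_{i=0}^{n-1}\Lambda_i(b^ix),\qquad \mu_n(dx)=Q_n(x)\,dx .$$
The measures $\mu_n$ form a positive martingale, so they converge vaguely, almost surely, to a measure $\mu$ [K2]. Set
$$\varphi(q)=\log\mathbb E\Lambda(0)^q,\qquad \tau(q)=d(q-1)-\frac{\varphi(q)}{\log b}.$$
Thus $\tau'(1)>0$ means $\mathbb E[\Lambda(0)\log\Lambda(0)]<d\log b$.

Mannersalo, Norros and Riedi [MNR1] proposed this model as a stationary replacement for Mandelbrot's cascades. The basic question is whether the theory of cascades holds for a general mother process.

### Previous results

*General mother processes.* The paper [MNR1] treats $L^2$ convergence and scaling of moments, and leaves the full multifractal formalism open. A class of jump processes is analysed in [MNR2].

Denisov and Leonenko [DL] prove $L^q$ convergence for integers $q\ge2$ with $\tau(q)>0$. They assume monotonicity and mixing of the $q$-point function. Extensions to fields, also under multipoint conditions, are in [DO, Do]. These convergence theorems lie inside the $L^2$ phase $\mathbb E\Lambda(0)^2<b^d$.

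*Structured models.* Sharp non-degeneracy and moment criteria are known in the following settings, in several cases with multifractal analysis:

- cascades on trees [KP, Ba];
- Gaussian chaos [K1];
- log-infinitely divisible cascades and related products with exact independence at a distance [BM1, BM2, BaMu, BJ].

Rhodes, Sohier and Vargas [RSV] prove non-degeneracy for log-infinitely divisible fields of unbounded range, assuming a second moment. Junnila [Ju] covers the subcritical range when the variances of the layers tend to zero, so that the field is asymptotically Gaussian.

*The critical point.* Critical measures have been constructed on trees [BK, AS], for Gaussian fields [DRSV1, DRSV2, La], and for particular models such as those of [SW, Je, HKK, G]. I know of no construction for a general mother process, or even for non-Gaussian log-infinitely divisible cascades.

### Hypotheses

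Write $B(x,r)$ for the open Euclidean ball. Define
$$\omega(r)=\mathbb E\min\big(1,\operatorname{osc}_{B(0,r)}X\big),\qquad 
\theta(R)=\sup_{|u|\ge R}\ \sup_{f,g}\big|\operatorname{Cov}\big(f(X(0)),g(X(u))\big)\big|,$$
where $f,g:\mathbb R\to[-1,1]$ range over 1-Lipschitz functions. In Theorems 1–3 we assume the following.

- **(M)** There is an open interval $J\supset[0,1]$ such that $\mathbb E\sup_{B(0,1)}\Lambda^q<\infty$ for all $q\in J$.
- **(C)** $\omega(r)=O((\log 1/r)^{-N})$ as $r\to0$, for every $N$.
- **(D)** $\theta(R)=O((\log R)^{-N})$ as $R\to\infty$, for every $N$.

Condition (C) allows jumps. Condition (D) involves only bivariate laws, and it holds under any power-law decay. Section 7 verifies the hypotheses for all the scenarios of [DL] and for log-infinitely divisible cascades.

### Results

Throughout, $K$ is an arbitrary ball.

**Theorem 1 (phase transition and moments).**

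(a) If $\tau'(1)\le0$, then $\mu=0$ a.s. If $\tau'(1)>0$, then $\mathbb E\mu$ is Lebesgue measure, and a.s. $\mu$ has full support and no atoms.

(b) For real $q>1$ in $J$, we have $0<\mathbb E\mu(K)^q<\infty$ if and only if $\tau(q)>0$. In that case $\mu_n(K)\to\mu(K)$ in $L^q$.

(c) Suppose $\tau'(1)>0$, and let $J_0=\{q\in J: q\le1\text{ or }\tau(q)>0\}$. For every $q\in J_0$, including negative $q$,
$$\mathbb E\,\mu(B(0,r))^q\asymp r^{d+\tau(q)},\qquad 0<r\le1 .$$

Next, put
$$\mathcal E(\alpha)=\Big\{x:\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\},\qquad \tau^*(\alpha)=\inf_{q\in J}\,(q\alpha-\tau(q)).$$

**Theorem 2 (multifractal formalism).** Suppose $\tau'(1)>0$. Almost surely, the following hold for all $\alpha\in\mathbb R$ and all balls $K$.

(a) If $\tau^*(\alpha)<0$, then $\mathcal E(\alpha)=\emptyset$. Otherwise $\dim_H\mathcal E(\alpha)\le\tau^*(\alpha)$.

(b) Suppose $\tau^*(\alpha)\ge0$, and either $J=\mathbb R$ or $\alpha\in\tau'(J)$. Then $\mathcal E(\alpha)\cap K$ is non-empty and
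$$\dim_H(\mathcal E(\alpha)\cap K)=\tau^*(\alpha).$$

Every mother process has exactly one critical value of $b$, at which $\tau'(1)=0$. There we define
$$S_n(x)=nd\log b-\log Q_n(x),\qquad D_n(dx)=S_n(x)Q_n(x)\,dx,$$
$$\sigma^2=\mathbb E\big[\Lambda(0)(X(0)-d\log b)^2\big].$$

**Theorem 3 (critical measure).** Suppose $\tau'(1)=0$. There is a positive random Radon measure $\mu'$ such that, almost surely, $D_n(\psi)\to\mu'(\psi)$ for all $\psi\in C_c(\mathbb R^d)$. For each such $\psi$,
$$\sqrt n\,\mu_n(\psi)\longrightarrow\sqrt{\frac{2}{\pi\sigma^2}}\;\mu'(\psi)\quad\text{in probability.}$$
Almost surely $\mu'$ has full support and no atoms. Moreover $\mathbb E\mu'(K)=\infty$.

The last theorem does not assume (M), (C) or (D). Call a square-integrable stationary field $F$ *Dini* if
$$\sum_{n\ge0}\ \sup_{|u|\ge2^n}\operatorname{Cov}(F(0),F(u))_+<\infty .$$

**Theorem 4 (the threshold for long memory).**

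(a) Let $q>1$ and $\tau(q)>0$. Suppose $\Lambda$ is Dini. If $q>2$ and $\Lambda$ is unbounded, suppose also that $\Lambda^{q/2}$ is Dini. Then $\mu_n(K)\to\mu(K)$ in $L^q$.

(b) Suppose $\Lambda$ is bounded, its covariance $\Gamma$ is non-negative, and $\int_{|u|>1}\Gamma(u)|u|^{-d}du=\infty$. Then $\mu=0$ a.s. for every $b>1$.

In particular, suppose $\Lambda$ is bounded, its covariance is a non-increasing function of $|u|$, and $\tau'(1)>0$. Then $\mu$ is non-degenerate if and only if $\Lambda$ is Dini. Section 6 also shows that Theorems 1–3 fail if (D) is weakened to $\theta(R)=O(1/\log R)$. I do not claim that the rates in (C) and (D) are optimal.

### Method

We never decouple distant regions of space. Instead we add one layer, or one short block of layers, at a time. If the measure built so far is spread over many correlation lengths of the next layer, then that layer barely changes its mass. This is a variance estimate, so it needs only bivariate laws. Each proof supplies its own way of keeping the measure spread out.

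Several ideas come from earlier work. Barrier truncation is from [BK, AS], and the removal of overly thick points is as in [Be, La]. Comparison with a fixed generation is used in [BoM]. Inhomogeneous auxiliary measures are used for simultaneous multifractal analysis in [AB].

## 2. Two lemmas

The probability space is complete, and $\mathcal F_n$ is generated by $X_0,\dots,X_{n-1}$. Constants $C,c>0$ may depend on the model, on $K$ and on fixed exponents.

A sequence is *negligible* if it is $O(n^{-N})$ for every $N$. By (D), $\theta(\exp(cn^\gamma))$ is negligible for all $c,\gamma>0$. By (M), $X$ is a.s. locally bounded.

Put $M_n=\mu_n(K)$. Fix sets $\mathcal N_n\subset K$ of at most $Cb^{nd}$ points such that the balls $B(z,b^{-n})$, $z\in\mathcal N_n$, cover $K$. For a ball $B$, let
$$Q_n^+(B)=\prod_{i<n}\sup_{x\in B}\Lambda_i(b^ix),\qquad Q_n^-(B)=\prod_{i<n}\inf_{x\in B}\Lambda_i(b^ix).$$

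**Lemma 1.** Fix $q\in J$ and $A\ge1$, and let $B_j=B(0,Ab^{-j})$. Then $\varepsilon_j=\mathbb E(\sup_{B_j}\Lambda^q-\inf_{B_j}\Lambda^q)$ is negligible, and
$$\mathbb E\,Q_n^\pm(B_n)^q\asymp e^{n\varphi(q)}.$$

*Proof.* We have $\sup\Lambda^q-\inf\Lambda^q\le(1+|q|)\sup\Lambda^q\cdot\min(1,\operatorname{osc}X)$. Since $J$ is open, Hölder's inequality gives $\varepsilon_j\le C\omega(Ab^{-j})^c$. The expectation of $Q_n^\pm(B_n)^q$ is a product of $n$ positive factors, the $j$-th of which is within $\varepsilon_j$ of $e^{\varphi(q)}$. ∎

**Lemma 2 (averaging).** Let $\Sigma=\log(Q_{n+\ell}/Q_n)$ and $R\ge1$. If $f,g$ are bounded by $L$ and $L$-Lipschitz, then
$$\big|\operatorname{Cov}\big(f(\Sigma(x)),g(\Sigma(y))\big)\big|\le L^2\big(\ell\theta(R)+\mathbf 1_{\{|x-y|<Rb^{-n}\}}\big).\tag{1}$$
Consequently, let $\lambda$ be an $\mathcal F_n$-measurable finite measure on $K$, and let $(f_x)$ be an $\mathcal F_n$-measurable family of such functions. Then
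$$\operatorname{Var}\Big(\int f_x(\Sigma(x))\,\lambda(dx)\,\Big|\,\mathcal F_n\Big)\le L^2\lambda(K)\Big(\ell\theta(R)\lambda(K)+\sup_x\lambda(B(x,Rb^{-n}))\Big).$$

*Proof.* The covariance is at most $L^2$ in absolute value. Suppose $|x-y|\ge Rb^{-n}$. Replace the pairs $(X_i(b^ix),X_i(b^iy))$, $n\le i<n+\ell$, one at a time by pairs with the same marginals and independent coordinates.

Conditioning on the other pairs shows that each replacement changes $\mathbb E f(\Sigma(x))g(\Sigma(y))$ by at most $L^2\theta(R)$. At the end the two sums are independent. This proves (1). Integrating against $\lambda\otimes\lambda$ gives the variance bound. ∎

## 3. Proof of Theorem 1

### 3.1 Positive moments

Let $q>1$ with $\tau(q)>0$. Choose $\varepsilon\in(0,1)$ with $\varepsilon d(q-1)<\tau(q)$, and put
$$R_n=b^{\varepsilon n},\qquad \delta_n=R_nb^{-n},\qquad \nu_n=\mu_n|_K/M_n,\qquad s_n=\sup_x\nu_n(B(x,\delta_n)).$$
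Every ball of radius $\delta_n$ meeting $K$ lies in one of $C\delta_n^{-d}$ fixed balls of radius $3\delta_n$. Jensen's inequality on each of these gives
$$\mathbb E(M_ns_n)^q\le C\delta_n^{d(q-1)}e^{n\varphi(q)}\le Ce^{-cn}.$$
Since $\mathbb EM_n^q\ge|K|^q$, Hölder's inequality yields
$$\mathbb E[M_n^qs_n]\le(\mathbb EM_n^q)^{1-1/q}\big(\mathbb E(M_ns_n)^q\big)^{1/q}\le Ce^{-cn}\,\mathbb EM_n^q.\tag{2}$$
So far we have not used (M), (C) or (D).

Now suppose $q\in J$, and condition on $\mathcal F_n$. Write
$$Y=\frac{M_{n+1}}{M_n}=\int\Lambda_n(b^nx)\,\nu_n(dx)=Y'+Y'',$$
where $Y'$ is the integral of $\Lambda_n\wedge L$ and $L=n^A$. Since $\Lambda(0)$ has a moment of order greater than $q$, we can fix $A$ so that
$$\|Y''\|_q\le\|(\Lambda(0)-L)_+\|_q\le Cn^{-2}.$$
The mean $y$ of $Y'$ lies in $[\mathbb E(\Lambda(0)\wedge1),1]$. Hence
$$t^q\le y^q+qy^{q-1}(t-y)+CL^q(t-y)^2\qquad(0\le t\le L).$$
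Apply Lemma 2 to $f(t)=e^t\wedge L$, and then Minkowski's inequality:
$$\mathbb E[Y^q\mid\mathcal F_n]\le(1+Cn^{-2})\big(1+CL^{q+2}(\theta(R_n)+s_n)\big).$$
Multiply by $M_n^q$ and use (2). We obtain $\mathbb EM_{n+1}^q\le(1+Cn^{-2})\mathbb EM_n^q$. So $M_n$ is bounded in $L^q$ and converges in $L^q$.

If $\tau'(1)>0$, such a $q$ exists, because $\tau(1)=0$. Then $\mathbb E\mu$ is Lebesgue measure.

The maps $f\mapsto\mu_n(f)$ and $f\mapsto\mu(f)$ are contractions from $L^1(dx)$ to $L^1(\mathbb P)$. By density of $C_c$, we get $\mu_n(f)\to\mu(f)$ in $L^1(\mathbb P)$ for every integrable $f$. In particular $\lim M_n=\mu(K)$.

Apply the same fact to the layers $i\ge n$, conditionally on $\mathcal F_n$. This gives
$$\mu(dx)=Q_n(x)\,\mu^{(n)}(dx),\tag{3}$$
where $\mu^{(n)}$ is independent of $\mathcal F_n$ and $b^{nd}\mu^{(n)}(b^{-n}\,\cdot)$ has the law of $\mu$.

### 3.2 Negative moments

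**Lemma 3.** If $\tau'(1)>0$, $p>0$ and $-p\in J$, then $\mathbb E\mu(K)^{-p}<\infty$.

*Proof.* We build a minorant of $\mu_n$ that is spread out on every realization.

Fix $q>1$ in $J$ with $\tau(q)>0$, and define $\kappa$ by $3\kappa=\tau(q)/(q-1)\le d$. For $j\ge1$, put
$$\ell_j=\lceil A\log(j+1)\rceil,\qquad m_j=\sum_{i<j}\ell_i,\qquad W_j=\frac{Q_{m_{j+1}}}{Q_{m_j}},\qquad L_j=b^{(d-2\kappa)\ell_j}.$$
For $A$ large, $b^{\kappa\ell_j}\ge2$ and
$$0\le1-\mathbb E(W_j(x)\wedge L_j)\le L_j^{1-q}e^{\ell_j\varphi(q)}=b^{-(q-1)\kappa\ell_j}\le(j+1)^{-2}.\tag{4}$$

Let $\pi_1$ be the uniform probability on $K$. Given $\pi_j$, let $y_j=\int(W_j\wedge L_j)\,d\pi_j$, and let $t_j$ be the smallest median of $W_j$ under $\pi_j$. Define
$$V_j=\begin{cases}W_j\wedge L_j&\text{if }y_j\ge1/2,\\ W_j\wedge t_j&\text{if }y_j<1/2,\end{cases}\qquad c_j=\int V_j\,d\pi_j,\qquad \pi_{j+1}=\frac{V_j\,\pi_j}{c_j}.$$
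In the second case $c_j\ge t_j/2$. So in both cases $V_j/c_j\le2L_j\le b^{(d-\kappa)\ell_j}$. Therefore $\pi_j$ has density at most $Cb^{(d-\kappa)m_j}$. Since $V_j\le W_j$, we also have
$$M_{m_{j+1}}\ge|K|\,c_1\cdots c_j.\tag{5}$$

Let $\mathbb E_j$ denote conditional expectation given $\mathcal F_{m_j}$. Lemma 2 with $R=b^{\kappa m_j/(2d)}$ bounds the conditional variance of $y_j$ by the deterministic number
$$v_j=L_j^2\big(\ell_j\theta(b^{\kappa m_j/(2d)})+Cb^{-\kappa m_j/2}\big).$$
This is negligible, because $L_j$ grows polynomially and $m_j\ge j-1$.

For $y\ge1/2$ we have $y^{-p}\le1+p(1-y)+C(1-y)^2$. The right side is positive for $y<1/2$. Hence (4) gives
$$\mathbb E_j[c_j^{-p};\,y_j\ge1/2]\le1+Cj^{-2}.$$

By (4) and Chebyshev's inequality, $\{y_j<1/2\}$ has conditional probability at most $16v_j$. Choose $p_1>p$ with $-p_1\in J$. Since $t_j^{-p_1}\le2\int W_j^{-p_1}d\pi_j$, Hölder's inequality gives
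$$\mathbb E_j[c_j^{-p};\,y_j<1/2]\le Ce^{\ell_j\varphi(-p_1)p/p_1}\,v_j^{1-p/p_1},$$
which is negligible.

Thus $\mathbb E_jc_j^{-p}\le1+Cj^{-2}$. Now (5) and Fatou's lemma finish the proof. ∎

### 3.3 Scaling and the converse statements

Suppose $\tau'(1)>0$. Let $B=B(0,r)$ with $b^{-n}\le r<b^{1-n}$. By (3),
$$Q_n^-(B)\,\mu^{(n)}(B)\le\mu(B)\le Q_n^+(B)\,\mu^{(n)}(B).$$
For $q\in J_0$, Sections 3.1 and 3.2 give $\mathbb E\mu^{(n)}(B)^q\asymp b^{-ndq}$. Lemma 1 now proves (c). The lower bound in (c) holds in the same way for every $q>1$ in $J$.

Full support follows from Lemma 3. For $q>1$ in $J_0$,
$$\mathbb E\sum_{z\in\mathcal N_n}\mu(B(z,b^{-n}))^q\le Cb^{-n\tau(q)}\to0,$$
so there are no atoms.

If $\tau'(1)<0$, choose $q\in(0,1)$ with $\tau(q)>0$. Subadditivity of $t^q$ and Lemma 1 give $\mathbb EM_n^q\le Cb^{-n\tau(q)}\to0$. The case $\tau'(1)=0$ is covered by Lemma 4 below, whose proof does not use this section. This proves (a).

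Finally, suppose $q>1$, $q\in J$ and $0<\mathbb E\mu(K)^q<\infty$. By (a), $\tau'(1)>0$ and $\mu$ has no atoms. For large $n$, choose at least $cb^{nd}$ disjoint balls $B\subset K$ of radius $b^{-n}$.

The sum $\sum_B\mu(B)^q$ tends to zero a.s. and is dominated by $\mu(K)^q$. Its expectation is at least $cb^{-n\tau(q)}$. Hence $\tau(q)>0$, which completes (b). ∎

## 4. Proof of Theorem 3

Assume $\tau'(1)=0$. For each $x$,
$$\mathbb E\big[Q_k(x)F(S_0(x),\dots,S_k(x))\big]=\widetilde{\mathbb E}F(S_0,\dots,S_k).$$
Here, under $\widetilde{\mathbb P}$, $(S_k)$ is the random walk with step law
$$\widetilde{\mathbb E}f(S_1)=\mathbb E[\Lambda(0)f(d\log b-X(0))].$$
The steps have mean zero, variance $\sigma^2>0$, and exponential moments.

Write $\underline S_k=\min_{j\le k}S_j$. For $a,t\ge0$ and $k\ge0$,
$$\widetilde{\mathbb P}(\underline S_k\ge-a,\ a+S_k\le t)\le C(1+a)(1+t)^2(k+1)^{-3/2},\tag{6}$$
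$$\widetilde{\mathbb E}[a+S_k;\ \underline S_k\ge-a]\le C(1+a),\tag{7}$$
$$\widetilde{\mathbb P}(\underline S_k\ge-a)\le C(1+a)(k+1)^{-1/2}.\tag{8}$$
The first two estimates are [AS, Lemmas 2.2 and 2.3]. The third follows from them by splitting at $t=\sqrt{k+1}$.

### 4.1 A global barrier

Let $G_\beta$ be the event that $S_k(x)\ge-\beta$ for all $k\ge0$ and all $x\in K$.

**Lemma 4.** For $\beta\ge1$, $\mathbb P(G_\beta^c)\le C\beta e^{-\beta}$. Moreover $M_n\to0$ a.s.

*Proof.* On $G_\beta^c$, let $n\ge1$ be the first time at which $S_n(x)<-\beta$ for some $x\in K$. Choose $z\in\mathcal N_n$ with $x\in B=B(z,b^{-n})$. Put
$$\ell=\lceil n^{1/5}\rceil,\qquad m=n-\ell,\qquad U=Q_m^+(B),\qquad V=Q_n^+(B)/Q_m^+(B).$$
Then
$$\min_{k\le m}S_k(z)\ge-\beta\qquad\text{and}\qquad UV>b^{nd}e^\beta.\tag{9}$$
We bound the probability of (9) for fixed $n$ and $z$.

Fix $\gamma>0$ with $1+\gamma\in J$. The variable $V$ is independent of $\mathcal F_m$, and Lemma 1 gives
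$$\mathbb EV\le C,\qquad \mathbb EV^{1+\gamma}\le Ce^{C\ell},\qquad \mathbb E(U-Q_m(z))\le\prod_{j>\ell}(1+\varepsilon_j)-1\le Cn^{-2}.$$
By Markov's inequality, the event $(U-Q_m(z))V>\frac12b^{nd}e^\beta$ has probability at most $Cb^{-nd}e^{-\beta}n^{-2}$.

If (9) holds and that event does not, then $V>\frac12b^{\ell d}e^t$, where $t=\beta+S_m(z)\ge0$. Given $\mathcal F_m$, this has probability at most
$$Cb^{-\ell d}e^{-t}\min(1,e^{C\ell-\gamma t})=Cb^{-nd}e^{-\beta}Q_m(z)\min(1,e^{C\ell-\gamma t}).$$
Pass to $\widetilde{\mathbb P}$, split at $t=(C+1)\ell/\gamma$, and use (6). The probability of (9) is at most
$$Cb^{-nd}e^{-\beta}\big(n^{-2}+\beta\ell^2n^{-3/2}+e^{-\ell}\big)\le Cb^{-nd}\beta e^{-\beta}n^{-11/10}.$$
Summing over $z$ and $n$ proves the first claim.

By (8), $\mathbb E[M_n;G_\beta]\le|K|\,\widetilde{\mathbb P}(\underline S_n\ge-\beta)\to0$. This proves the second. ∎

### 4.2 One estimate for both normalizations

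Fix $\beta\ge1$. Constants may now depend on $\beta$. Let $\chi(s)=\max(-1,\min(s,1))$. For $0\le k\le n$, consider either of the following families of functions $h_k$ and weights $w_k$:

- **(I)** $h_k(s)=s+\beta$, with $w_k=1$.
- **(II)** $h_k(s)=\sqrt n\,\widetilde{\mathbb E}\chi(s+\beta+1+S_{n-k})$, with $w_k=\sqrt{n/(n-k+1)}$.

In both cases $h_k$ is non-decreasing and $h_k(s)=\widetilde{\mathbb E}h_{k+1}(s+S_1)$. Hence $Y_k(x)=Q_k(x)h_k(S_k(x))$ is a martingale.

Let $\Phi$ be the standard normal distribution function. In case (II), the Berry–Esseen theorem gives
$$\Big|h_k(s)-\sqrt n\Big(2\Phi\Big(\frac{s}{\sigma\sqrt{n-k}}\Big)-1\Big)\Big|\le Cw_k\qquad(k<n).\tag{10}$$
It also shows that $S_j$ lies in any given interval of length 2 with probability at most $C/\sqrt{j+1}$. So in both cases
$$|h_k(s)|\le Cw_k(1+|s|),\qquad \operatorname{Lip}h_k\le Cw_k,\qquad w_k\le\sqrt{k+1}.\tag{11}$$

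Let $T=T(x)=\min\{k:S_k(x)<-\beta\}$.

**Proposition 5.** In both cases, for $1\le m\le n$ and every Borel function $\psi$ with $|\psi|\le\mathbf 1_K$,
$$\mathbb E\Big|\int\psi\,(Y_{n\wedge T}-Y_{m\wedge T})\,dx\Big|\le Cm^{-1/5}.$$
The constant does not depend on $m$, $n$ or $\psi$.

*Proof.* Let $T'(x)=\min\{k\ge m:S_k(x)<k^{1/10}\}$. On $\{T>m\}$ we have $T'\le T$. Therefore
$$Y_{n\wedge T}-Y_{m\wedge T}=\sum_{k=m}^{n-1}\mathbf 1_{\{T>m,\,T'>k\}}(Y_{k+1}-Y_k)+\sum_{k=m}^{n-1}\mathbf 1_{\{T'=k<T\}}(Y_{n\wedge T}-Y_k).$$

*The first sum.* Fix $k$, and let
$$\lambda(dx)=\mathbf 1_K\mathbf 1_{\{T>m,\,T'>k\}}(1+S_k(x))\,Q_k(x)\,dx .$$
Wherever this density is non-zero, $S_k\ge k^{1/10}$. So the density is at most $Cb^{kd}\exp(-k^{1/10}/2)$. Also $\mathbb E\lambda(K)\le|K|(1+\sigma\sqrt k)$.

The integral of $\psi$ times the $k$-th term equals $\Xi-\mathbb E[\Xi\mid\mathcal F_k]$, where
$$\Xi=\int F_x(X_k(b^kx))\,\lambda(dx),\qquad F_x(t)=\psi(x)\,e^t\,\frac{h_{k+1}(S_k(x)+d\log b-t)}{1+S_k(x)}.$$
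By (11), $|F_x(t)|+|F_x'(t)|\le C\sqrt k\,e^t(1+|t|)$.

Put $f_x(t)=F_x(t\wedge A\log k)$. Since $\Lambda(0)$ has a moment of order greater than one, we can fix $A$ so large that
$$\mathbb E\big[|F_x-f_x|(X_k(b^kx))\,\big|\,\mathcal F_k\big]\le Ck^{-3}.$$
Replacing $F_x$ by $f_x$ therefore costs at most $Ck^{-2}$ in $L^1$.

The functions $f_x$ are bounded by $Ck^{A+1}$ and have Lipschitz constant at most $Ck^{A+1}$. Apply Lemma 2 with $R=\exp(k^{1/10}/(4d))$. After the replacement, the conditional standard deviation is at most
$$Ck^{A+1}\Big(\theta(R)^{1/2}\lambda(K)+e^{-k^{1/10}/8}\lambda(K)^{1/2}\Big).$$
Its expectation is negligible. Hence the first sum contributes at most $C\sum_{k\ge m}k^{-2}$.

*The second sum.* Fix $x$ and $k$, and work on $\{T'=k<T\}$. There $s=S_k(x)$ lies in $[-\beta,k^{1/10})$. We claim that
$$\mathbb E[(Y_{n\wedge T})_+\mid\mathcal F_k]\le Cw_kk^{1/10}Q_k(x).\tag{12}$$
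The left side is $Q_k(x)$ times the $\widetilde{\mathbb P}$-expectation of $h_{n\wedge T}(S_{n\wedge T})_+$, for the walk started from $s$ at time $k$. In case (I), the claim follows from (7).

In case (II), if $T\le(n+k)/2$, then $h_T(S_T)\le h_T(-\beta)\le Cw_T\le Cw_k$. Otherwise we use $h_{n\wedge T}\le\sqrt n$. By (8), this second event has probability at most $Ck^{1/10}(n-k+1)^{-1/2}$. This proves (12).

Since $Y_{n\wedge T}-Y_k$ has conditional mean zero,
$$\mathbb E\big[|Y_{n\wedge T}-Y_k|\,\big|\,\mathcal F_k\big]\le2\,\mathbb E[(Y_{n\wedge T})_+\mid\mathcal F_k]+2|Y_k|\le Cw_kk^{1/10}Q_k(x).$$
By (6), $\mathbb E[Q_k(x);T'=k<T]\le Ck^{1/5-3/2}$. So the second sum contributes at most
$$C\sum_{k=m}^{n-1}w_kk^{-6/5}\le Cm^{-1/5}.$$
For the last inequality, use $w_k\le\sqrt2$ when $k\le n/2$, and $\sum_{k<n}w_k\le Cn$ for the remaining terms. ∎

### 4.3 Conclusion

*Convergence of $D_n$.* In case (I), $N_k(\psi)=\int\psi\,Y_{k\wedge T}\,dx$ is a martingale with mean $\beta\int\psi$. By Proposition 5, it converges a.s. and in $L^1$ to a limit $N_\infty(\psi)$.

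On $G_\beta$, $N_k$ is the positive measure $D_k+\beta\mu_k$ on $K$, and $\mu_k(K)\to0$. Use $\psi=\mathbf 1_K$ and a countable dense set of continuous test functions. Then let $\beta\to\infty$ and $K\uparrow\mathbb R^d$. This gives $D_k\to\mu'$ a.s., with $\mu'\ge0$.

From now on, $\psi$ is continuous and $|\psi|\le\mathbf 1_K$.

*Seneta–Heyde norming.* Use case (II). On $G_\beta$,
$$\int\psi\,Y_{n\wedge T}\,dx=\sqrt n\,\mu_n(\psi)\qquad\text{and}\qquad Y_{m\wedge T}=Y_m\ \text{ on }K.$$
For fixed $m$, the function $S_m$ is bounded on $K$. So (10) gives
$$\limsup_{n\to\infty}\Big|\int\psi\,Y_m\,dx-\sqrt{2/(\pi\sigma^2)}\,D_m(\psi)\Big|\le CM_m .$$
Combine this with Proposition 5. Let $m\to\infty$ and then $\beta\to\infty$. The stated convergence in probability follows.

*Infinite mean and full support.* Let $\psi\ge0$ be non-zero. Since $\inf_{k}\inf_KS_k>-\infty$ and $M_k\to0$, almost surely
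$$\mu'(\psi)=\lim_k\int\psi\,(\beta+|S_k|)\,Q_k\,dx.\tag{13}$$
In case (I), $Y_{k\wedge T}\le(\beta+|S_k|)Q_k$. Hence $\mathbb E\mu'(\psi)\ge\mathbb EN_\infty(\psi)=\beta\int\psi$ for every $\beta$. So $\mathbb E\mu'(\psi)=\infty$.

Replacing finitely many $X_i$ by zero changes the integrand in (13) by a factor bounded above and below, uniformly in $k$ and in $x\in K$. Thus $\{\mu'(\psi)>0\}$ is a tail event, up to null sets. It has positive probability, so it has probability one.

*No atoms.* Let $\psi_i\ge0$ be finitely many continuous functions with $\sum\psi_i\le\mathbf 1_K$. Apply Proposition 5 in case (I) to $\sum\pm\psi_i$, and average over the signs. The average of $|\sum\pm a_i|$ is at least $\max|a_i|$, so
$$\mathbb E\max_i|N_\infty(\psi_i)-N_m(\psi_i)|\le Cm^{-1/5}.$$
Take for the $\psi_i$ those tensor-product tent functions of a cubic grid that are supported in $K$. Let the mesh tend to zero.

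Then $\max_i|N_m(\psi_i)|\to0$, because $N_m$ has an integrable density. Each interior point $x$ of $K$ eventually satisfies $\psi_i(x)\ge2^{-d}$ for some $i$. Fatou's lemma gives
$$\mathbb E\Big[\sup_{x\in\operatorname{int}K}\mu'(\{x\});\,G_\beta\Big]\le Cm^{-1/5}.$$
Let $m\to\infty$ and then $\beta\to\infty$. ∎

## 5. Proof of Theorem 2

It suffices to treat one closed ball $K$, and then take countably many balls.

### 5.1 Upper bound

By Theorem 1(c), Markov's inequality and the Borel–Cantelli lemma, a.s. for every rational $q\in J_0$,
$$\sum_{z\in\mathcal N_n}\mu(B(z,2b^{-n}))^q\le b^{-n\tau(q)+o(n)}.$$
So for all $\alpha$ and $\varepsilon>0$, the number of $z\in\mathcal N_n$ with
$$b^{-n(\alpha+\varepsilon)}\le\mu(B(z,2b^{-n}))\le b^{-n(\alpha-\varepsilon)}$$
is at most $b^{n(q\alpha-\tau(q)+|q|\varepsilon)+o(n)}$.

For all large $n$, each $x\in\mathcal E(\alpha)\cap K$ is within $b^{-n}$ of such a $z$. Hence $\dim_H(\mathcal E(\alpha)\cap K)\le\inf_{q\in J_0}(q\alpha-\tau(q))$, and the set is empty if this infimum is negative.

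For $\alpha<0$, the choice $q=1$ gives emptiness. For $\alpha\ge0$ and $q\in J\setminus J_0$, we have $q\alpha-\tau(q)\ge\alpha$, which is the value at $q=1$. So the infimum over $J_0$ equals $\tau^*(\alpha)$. This proves (a).

### 5.2 Measures on thick points

Let $I(a)=\sup_{q\in\mathbb R}(qa-\varphi(q))$ be the Cramér rate function of $X(0)$. For $0\le s<d$, write
$$\|\lambda\|_s^2=\iint|x-y|^{-s}\lambda(dx)\lambda(dy).$$
On signed measures with bounded densities on $K$, this defines a Hilbert seminorm. A finite positive measure with $\|\lambda\|_s<\infty$ gives no mass to sets of Hausdorff dimension less than $s$.

**Proposition 6.** Almost surely, for every $a$ with $I(a)\le d\log b$, there are a non-zero finite measure $\lambda^a$ on $K$ and an increasing sequence $\mathbb M$ of integers with the following properties.

1. $\|\lambda^a\|_s<\infty$ for all $0\le s<d-I(a)/\log b$.
2. The ratio of consecutive terms of $\mathbb M$ tends to 1.
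3. For every $x\in\operatorname{supp}\lambda^a$, there are points $y_m\in B(x,b^{-m})$ such that $m^{-1}\log Q_m(y_m)\to a$ along $\mathbb M$.

*Proof.* **Parameters.** The function $I$ is convex and lower semicontinuous, and it vanishes at $\mathbb EX(0)$. Hence the interval $\{I\le d\log b\}$ is the closure of $\{I<d\log b\}$, and $I$ is continuous on it.

Take a sequence $(a_i)$ dense in $\{I<d\log b\}$. Choose positive numbers $\gamma_k\downarrow0$ with
$$I(a_i)/\log b+(2d+1)\gamma_k\le d\qquad(i\le k).$$
For an integer $\ell_k\ge k$, put
$$g_{k,i}(t)=\Big(1-\operatorname{dist}\big(t,[\ell_k(a_i-1/k),\,\ell_k(a_i+1/k)]\big)\Big)_+,\qquad p_{k,i}=\mathbb E\,g_{k,i}(\log Q_{\ell_k}(0)).$$
By Cramér's lower bound, we can choose $\ell_k$ so large that
$$p_{k,i}^{-1}\le e^{\ell_kI(a_i)}b^{\gamma_k\ell_k}\le b^{\ell_k(d-2d\gamma_k)}\qquad(i\le k).\tag{14}$$

Fix $\delta\in(0,1)$, and set
$$\epsilon_{k,m}=b^{2d\ell_k}\big(\ell_k\theta(b^{\gamma_km})+b^{-d\gamma_km}\big).$$
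By (D), this is summable in $m$. Choose $n_1<n_2<\cdots$ such that $n_k\ge k\ell_k$, $\ell_k$ divides $n_{k+1}-n_k$, and
$$k!\sum_{m\ge n_k}\epsilon_{k,m}\le\delta^24^{-k}.\tag{15}$$
Call $[n_k,n_{k+1})$ *stage $k$*, and split it into blocks of length $\ell_k$. Let $\mathbb M$ be the set of starting times of all blocks. It has property 2.

**Construction.** A *history* is a sequence $(i_k)$ with $1\le i_k\le k$. For each history, let $\lambda_{n_1}$ be the uniform probability on $K$. For $m\in\mathbb M$ in stage $k$, define
$$\lambda_{m+\ell_k}=p_{k,i_k}^{-1}\;g_{k,i_k}\big(\log(Q_{m+\ell_k}/Q_m)\big)\,\lambda_m .$$
This is a martingale. The density of $\lambda_m$ is at most $P_m/|K|$, where $P_m$ is the deterministic product of the factors $p^{-1}$ used before time $m$.

Call a history *$(s,k_0)$-admissible* if $P_m\le b^{m(d-s-2d\gamma_k)}$ whenever $m\in\mathbb M$ lies in a stage $k\ge k_0$. By (14), every history is $(0,1)$-admissible.

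**Energy estimate.** Take an $(s,k_0)$-admissible history and $m\in\mathbb M$ in stage $k\ge k_0$. Inequality (1) with $R=b^{\gamma_km}$ gives
$$\mathbb E\big[\|\lambda_{m+\ell_k}-\lambda_m\|_s^2\,\big|\,\mathcal F_m\big]\le b^{2d\ell_k}\Big(\ell_k\theta(R)\|\lambda_m\|_s^2+C_sP_m(Rb^{-m})^{d-s}\lambda_m(K)\Big).$$
By admissibility, $P_m(Rb^{-m})^{d-s}\le b^{-d\gamma_km}$. Put $e_m=\mathbb E\|\lambda_m\|_s^2$. Martingale increments are orthogonal, so
$$e_{m+\ell_k}-e_m=\mathbb E\|\lambda_{m+\ell_k}-\lambda_m\|_s^2\le\epsilon_{k,m}(e_m+C_s).$$
By (15), $e_m$ is bounded uniformly over $m$ and over $(s,k_0)$-admissible histories. Consequently
$$\mathbb E\|\lambda_{n_{k+1}}-\lambda_{n_k}\|_s^2\le C\delta^24^{-k}/k! .$$
This increment depends on the history only through $(i_1,\dots,i_k)$, which takes at most $k!$ values. Therefore
$$\mathbb E\sum_{k\ge k_0}\ \max_{(s,k_0)\text{-admissible}}\|\lambda_{n_{k+1}}-\lambda_{n_k}\|_s\le C\delta.\tag{16}$$

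For $(s,k_0)=(0,1)$, the constant does not depend on $\delta$, and $\|\lambda\|_0=|\lambda(K)|$. So with probability at least $1-C\delta$, we have $\lambda_{n_k}(K)\in[1/2,3/2]$ for all $k$ and all histories.

By (16) again, a.s. $\sup_k\|\lambda_{n_k}\|_s<\infty$ for all rational $s$, all $k_0$ and all $(s,k_0)$-admissible histories. We work on the intersection of these two events.

**The limit.** Given $a$, choose a history with $a_{i_k}\to a$. By (14), $\log P_m\le mI(a)+o(m)$. So for each $0\le s<d-I(a)/\log b$, this history is $(s,k_0)$-admissible for some $k_0$.

Let $\lambda^a$ be a weak subsequential limit of $(\lambda_{n_k})$. It is non-zero. Property 1 follows from lower semicontinuity of the energy.

Let $x\in\operatorname{supp}\lambda^a$ and $m\in\mathbb M$. The ball $B(x,b^{-m})$ has positive $\lambda_{n_k}$-mass for some $n_k\ge m$. So it contains a point $y_m\in K$ at which all the factors $g$ used before time $m$ are positive.

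At this point, each block of stage $k$ before time $m$ contributes $\ell_k(a_{i_k}+O(1/k))$ to $\log Q_m(y_m)$. Since $\log Q_{n_1}$ is bounded on $K$, property 3 follows. Finally, let $\delta\to0$. ∎

### 5.3 From thick points to local dimensions

For $z\in\mathcal N_n$, let $B_z=B(z,3b^{-n})$ and
$$\Delta_n(z)=\log\frac{Q_n^+(B_z)}{Q_n^-(B_z)}+\Big|\log\big(b^{nd}\mu^{(n)}(B(z,b^{-n}))\big)\Big|+\Big|\log\big(b^{nd}\mu^{(n)}(B_z)\big)\Big|.$$
If $x\in B(z,b^{-n})$ and $y\in B(x,b^{-n})$, then (3) gives
$$\big|\log\mu(B(x,2b^{-n}))-\log\big(b^{-nd}Q_n(y)\big)\big|\le\Delta_n(z).\tag{17}$$

For $q\in J$ and small $\eta>0$, we claim that
$$\mathbb E\Big[e^{\eta\Delta_n(z)}\sup_{B_z}Q_n^q\Big]\le e^{n\varphi(q)+o(n)}.\tag{18}$$
The terms involving $\mu^{(n)}$ are independent of $\mathcal F_n$. For small $\eta$ they contribute a bounded factor, by Lemma 3 and the finiteness of the first moment.

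The remaining factor is at most the product over $1\le j\le n$ of
$$\mathbb E\Big[\sup_{B(0,3b^{-j})}\Lambda^q\cdot\exp\big(\eta\operatorname{osc}_{B(0,3b^{-j})}X\big)\Big].$$
These numbers are finite for small $\eta$, by (M) and Hölder's inequality. They tend to $e^{\varphi(q)}$, by (C) and dominated convergence. This proves (18).

The argument also shows that $\eta$ can be chosen uniformly for $q$ in a compact subset of $J$. When $J=\mathbb R$, one $\eta$ works for all $q$.

By the Borel–Cantelli lemma, a.s. for all rational pairs $(q,\eta)$ satisfying (18),
$$\sum_{z\in\mathcal N_n}e^{\eta\Delta_n(z)}\sup_{B_z}Q_n^q\le b^{nd}e^{n\varphi(q)+o(n)}.\tag{19}$$
The rest of the proof is deterministic.

Let $\alpha$ be as in (b), and put $a=(d-\alpha)\log b$. Either $J=\mathbb R$, or $a\in\varphi'(J)$. In both cases $\tau^*(\alpha)=d-I(a)/\log b$.

Fix $\varepsilon>0$. By the uniformity just noted, there is a pair $(q,\eta)$ as in (19) with
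$$qa-\varphi(q)\ge I(a)-\eta\varepsilon/4 .$$
Choose $\rho>0$ with $|q|\rho\le\eta\varepsilon/4$. Call $z\in\mathcal N_n$ *bad* if $\Delta_n(z)>\varepsilon n$ and $|\log Q_n(y)-an|\le\rho n$ for some $y\in B_z$. By (19), the number of bad points is at most
$$b^{nd}\exp\big(-n(I(a)+\eta\varepsilon/2)+o(n)\big)\le b^{n(\tau^*(\alpha)-c)}$$
for some $c>0$ and all large $n$.

Consider the set of $x$ that lie within $b^{-n}$ of a bad point for infinitely many $n$. It is empty if $\tau^*(\alpha)<c$. Otherwise it has dimension at most $\tau^*(\alpha)-c$. In either case it is $\lambda^a$-null, by property 1.

Let $\varepsilon\to0$ along a sequence. By property 3 and (17), for $\lambda^a$-almost every $x$,
$$m^{-1}\log\mu(B(x,2b^{-m}))\to a-d\log b=-\alpha\log b\qquad\text{along }\mathbb M .$$
By property 2 and monotonicity in the radius, such an $x$ belongs to $\mathcal E(\alpha)$. So $\lambda^a$ is carried by $\mathcal E(\alpha)\cap K$. This set is therefore non-empty, and property 1 gives the lower bound on its dimension. ∎

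## 6. Proof of Theorem 4

**(a)** Use the notation of Section 3.1, and condition on $\mathcal F_n$. The inequality
$$t^q\le1+q(t-1)+C(t-1)^2$$
holds on $[0,\infty)$ if $q\le2$. For any $q>1$ it holds on each bounded interval $[0,H]$, with $C$ depending on $H$.

If $q>2$ and $\Lambda$ is unbounded, put $Z=\int\Lambda_n(b^nx)^{q/2}\nu_n(dx)$ and $z_0=\mathbb E\Lambda(0)^{q/2}$. Choose $H\ge1$ with $H^{q/2}\ge2z_0$. On $\{Y>H\}$, Jensen's inequality gives $Y^q\le Z^2\le4(Z-z_0)^2$. So in every case
$$\mathbb E[Y^q\mid\mathcal F_n]\le1+C\operatorname{Var}(Y\mid\mathcal F_n)+4\operatorname{Var}(Z\mid\mathcal F_n),$$
where the last term is present only in the case just described.

Split each covariance integral at distance $\delta_n$. The right side is at most $1+C(u_n+s_n)$, where $u_n$ is the supremum of the positive parts of the relevant covariances over $|u|\ge R_n$. The Dini condition gives $\sum u_n<\infty$. By (2),
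$$\mathbb EM_{n+1}^q\le(1+Cu_n+Ce^{-cn})\,\mathbb EM_n^q .$$
We conclude as in Section 3.1.

**(b)** We use a fractional moment and a change of measure, a standard device in disordered systems. Let $\zeta$ be the probability density proportional to $(1+|y|)^{-d-1}$. Put
$$\xi_i=\int\zeta(y)\big(\Lambda_i(b^iy)-1\big)\,dy,\qquad v_i=\int\zeta(u)\Gamma(b^iu)\,du .$$
The $\xi_i$ are independent, centred and uniformly bounded.

We have $\zeta*\zeta\le C\zeta$, and $\zeta(x+\cdot)\ge c\,\zeta$ for $x\in K$. Since $\Gamma\ge0$, it follows that
$$\mathbb E\xi_i^2\le Cv_i,\qquad \mathbb E[\Lambda_i(b^ix)\xi_i]\ge cv_i\quad(x\in K).$$
Moreover
$$\sum_iv_i\ge c\sum_ib^{-id}\int_{|u|<b^i}\Gamma(u)\,du\ge c\int_{|u|>1}\Gamma(u)|u|^{-d}du=\infty .$$

For small $t>0$, let $H_n=\prod_{i<n}(1-t\xi_i)$. Use $(1-x)^{-1}\le1+x+2x^2$ for $|x|\le1/2$, and the Cauchy–Schwarz inequality:
$$\big(\mathbb E\sqrt{M_n}\big)^2\le\mathbb E[M_nH_n]\;\mathbb E[H_n^{-1}]\le|K|\exp\Big((-ct+Ct^2)\sum_{i<n}v_i\Big).$$
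For $t$ small enough, this tends to zero. ∎

**Example.** Let $G$ be a centred stationary Gaussian field with covariance $r(u)=1/\log(e+|u|^2)$. Put $\Lambda=1+\frac12\sin G$. Then (M) and (C) hold, and $\theta(R)=O(1/\log R)$. But $\Gamma=\sinh(r)/(4e)$, so $\mu=0$ for every $b$.

## 7. Verification of the hypotheses

**Gaussian mother processes.** Suppose that, for some $a>0$, the covariance $r$ of $X$ satisfies $|r(u)|\le C|u|^{-a}$ and $r(0)-r(u)\le C|u|^a$. Dudley's bound and Gaussian concentration give (C), and (M) with $J=\mathbb R$. Gaussian interpolation gives $\theta(R)\le\sup_{|u|\ge R}|r(u)|$.

**Lévy-driven Ornstein–Uhlenbeck processes and their superpositions.** Let $X=\text{const}+\sum_jU_j$, a finite or infinite sum. Here the $U_j$ are independent, centred and stationary, and
$$dU_j=-\rho_jU_j\,dt+dZ_j(\rho_jt),\qquad \log\mathbb Ee^{qU_j(0)}=\delta_j\varphi_0(q).$$
Assume that $\sup\rho_j<\infty$, that $\sum\delta_j<\infty$, and that $\varphi_0$ is finite on an open interval $J\supset[0,1]$. Assume also that the covariance $r$ of $X$ decays at least like a power.

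For $u>0$, $X(u)$ is the sum of $\sum_je^{-\rho_ju}U_j(0)$ and a term independent of $X(0)$. The first term has variance $r(2u)$. Hence $\theta(R)\le r(2R)^{1/2}$, which gives (D).

Next, write
$$X(t)=X(0)+L(t)-\int_0^tV(s)\,ds,\qquad L(t)=\sum_jZ_j(\rho_jt),\qquad V=\sum_j\rho_jU_j .$$
The process $L$ is a centred Lévy process independent of $X(0)$. Its Laplace exponent is $q\varphi_0'(q)\sum\rho_j\delta_j$, which is finite on $J$. The process $V$ is stationary, and $|V(0)|$ has an exponential moment. Doob's inequality gives $\omega(h)=O(\sqrt h)$, so (C) holds.

Doob's inequality also gives $\mathbb E\sup_{t\le h}e^{q(X(0)+L(t))}<\infty$ for $q\in J$. By Jensen's inequality, $\int_0^h|V|$ has an exponential moment of order $c/h$. Hölder's inequality with $h$ small, followed by stationarity, gives (M).

These two classes include the log-normal, log-gamma, log-tempered stable, log-normal tempered stable and log-variance gamma scenarios of [DL], with their long-range dependent versions. In each of them, take $J$ to be the interior of the domain of $\varphi$. Then $\varphi'(J)$ contains every $a$ with $I(a)<\infty$, so Theorem 2 gives the entire spectrum.

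For the log-gamma scenario, the rate parameter of the gamma law need only exceed 1. This removes the requirement that it exceed 2, a limitation pointed out in the last section of [DL].

**Log-infinitely divisible cascades.** Let $P$ be an independently scattered infinitely divisible random measure on the upper half-plane, with control measure $y^{-2}ds\,dy$. Suppose its Laplace exponent is finite on $J$ and vanishes at 1. Put
$$X(t)=P\{(s,y):1/b<y\le1,\ |s-t|\le y/2\}.$$
Then $Q_n$ is the cascade of [BM1, BaMu], in the form of [RSV, §4.3], with cutoff $b^{-n}$.

Here $\theta(R)=0$ for $R>1$. On a short interval, $X$ is the sum of three independent terms: a random constant, a Lévy process, and a time-reversed Lévy process. Doob's inequality gives (M) and (C). Theorem 3 therefore constructs the critical measures of these cascades.

**Markov jump processes.** If $\Lambda$ is a positive function of a stationary irreducible continuous-time Markov chain with finitely many states, then $J=\mathbb R$, $\omega(r)=O(r)$, and $\theta$ decays exponentially.
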